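# Fine-Tuning Bounds from Dark Matter Searches in the MSSM That Survive Cancellations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Existing relations between neutralino dark matter signals and electroweak fine-tuning either exclude accidental cancellations by assumption or rely on scans of restricted models. We derive exact tree-level inequalities that hold for arbitrary complex gaugino masses and any composition of the lightest supersymmetric particle (LSP). Sfermions are taken to be heavy, and no relic density constraint is used. First, the condition that the LSP be the *lightest* neutralino puts a floor under its coupling to the Higgs boson. The floor is positive precisely when the LSP mass exceeds $|\mu|\sin2\beta$, and it is attained in the Higgsino limit. Second, a sum rule over charginos shows that spin-dependent scattering and annihilation into $W^+W^-$ cannot both be small without fine-tuning, even at a blind spot. In particular, an LSP above 100 GeV in a model tuned no worse than 1% must have a spin-dependent neutron cross section above about $3\times10^{-44}$ cm$^2$, or $\sigma v_{WW}>10^{-26}$ cm$^3$/s.

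## 1 Motivation and Approach

In the minimal supersymmetric standard model (MSSM), the parameter $\mu$ controls both the fine-tuning of the $Z$ mass and the gaugino-Higgsino mixing through which neutralino dark matter scatters on nuclei. Perelstein and Shakya [1] used this to obtain a minimal spin-independent (SI) cross section for each level of fine-tuning. Their bound applies to a gaugino LSP and assumes that no accidental cancellations occur. For a Higgsino LSP they needed a relic density constraint as well.

The LZ limits [2] are now some three orders of magnitude stronger than those available in Ref. [1]. (LZ has also reported one high-energy recoil candidate [3]. We consider only elastic scattering and do not interpret that event.) Attention has therefore moved to the points that Ref. [1] set aside: blind spots of the light Higgs coupling [4], interference with the heavy Higgs [5], and cancellations due to phases [6]. Here we ask what can be proved when all such points are kept.

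Our approach is to treat the LSP wavefunction as the unknown. Its eigenvalue equation determines the couplings exactly, and two positivity properties then limit the possible cancellations. No trial state can be lighter than the LSP, and all charginos contribute with the same sign to one of the $W^+W^-$ amplitudes. We work at tree level with decoupled sfermions. When comparing with data, we take the LSP to be all of the dark matter.

Several earlier analyses are closely related. The blind spots for real parameters were classified in Ref. [4]. Spin-dependent (SD) scattering was studied as a complement to SI scattering in Refs. [7, 8], the latter also considering indirect searches. Annihilation into $W^+W^-$ has been used to constrain compressed spectra [9] and light Higgsinos [10, 11]. Most recently, scans have disfavored natural blind spots in gravity mediation with positive gaugino masses [12], and have excluded the thermal $Z$ and $h$ funnels [13]. Closest to our Section 3 is the work of Martin [14]. He showed, for real parameters and at leading order in $m_Z$, that bino-wino interference cannot completely cancel the couplings of a Higgsino LSP, because the decoupled state is never the lightest one. We turn this observation into an exact inequality for all phases and compositions. To our knowledge, that inequality and the combined bound of Section 4 are new.

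Section 2 fixes the notation. Section 3 presents the floor on SI scattering, and Section 4 gives a bound that also covers the region where this floor is absent. Section 5 summarizes the results and their limitations. The proofs are in the appendices.

## 2 Analysis Setup

We use the conventions of Ref. [15], with $\mu>0$, $\tan\beta>1$, and arbitrary complex $M_1$, $M_2$. The neutralino and chargino mass matrices are

$$
M=\begin{pmatrix}M_1&0&-s_wc_\beta m_Z&s_ws_\beta m_Z\\0&M_2&c_wc_\beta m_Z&-c_ws_\beta m_Z\\-s_wc_\beta m_Z&c_wc_\beta m_Z&0&-\mu\\ s_ws_\beta m_Z&-c_ws_\beta m_Z&-\mu&0\end{pmatrix},\quad
X=\begin{pmatrix}M_2&\sqrt2s_\beta m_W\\ \sqrt2c_\beta m_W&\mu\end{pmatrix}. \tag{1}
$$

The LSP mass $m>0$ is the smallest singular value of $M$. Its bino, wino, $\tilde H_d$ and $\tilde H_u$ components form a unit vector $\Psi=(b,w,d,u)$ with $M\Psi=m\Psi^*$. We write $s=\sin2\beta$, $c=|\cos2\beta|$, $D=\mu^2-m^2$, and

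$$
z=c_ww-s_wb,\qquad \eta=c_\beta d-s_\beta u,\qquad F=|d|^2+|u|^2. \tag{2}
$$

Thus $z$ is the zino component and $F$ is the Higgsino fraction. The couplings to a Standard Model-like Higgs and to the $Z$ are proportional to

$$
C_h=-m_Z\,{\rm Re}(z\eta),\qquad C_Z=|d|^2-|u|^2. \tag{3}
$$

The corresponding cross sections are [16]

$$
\sigma_{\rm SI}=\frac{8G_F^2m_r^2m_N^2f^2}{\pi m_h^4}\,C_h^2\approx3.9\times10^{-47}\,{\rm cm}^2\left(\frac{C_h}{\rm GeV}\right)^2, \tag{4}
$$

$$
\sigma^n_{\rm SD}=\frac{3G_F^2m_r^2}{2\pi}(\Delta u-\Delta d-\Delta s)_n^2\,C_Z^2\approx3.0\times10^{-38}\,{\rm cm}^2\;C_Z^2. \tag{5}
$$

Here $m_r\approx m_N$ is the reduced mass. We take $m_h=125$ GeV, a summed scalar form factor $f=0.30$, and $(\Delta u-\Delta d-\Delta s)_n=-1.16$ [17].

For $m>m_W$, the annihilation rate at zero velocity satisfies (see Refs. [16, 18] and Appendix C)

$$
\sigma v_{WW}\ge\frac{g^4v_W^3}{32\pi m^2}\,C_W^2,\qquad C_W=\sum_{n=1,2}\frac{2m^2a_n}{m^2+m_n^2-m_W^2}. \tag{6}
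$$

In this expression $v_W=(1-m_W^2/m^2)^{1/2}$, the $m_n$ are the chargino masses, and $a_n=|O^L_{1n}|^2+|O^R_{1n}|^2$ in terms of the standard $W$ couplings [19].

The fine-tuning measure of Ref. [1] is at least as large as its $\mu$ component,
$$\delta(\mu)=\frac{4\mu^2}{m_Z^2}\Big[1+\Big(1+\frac{m_Z^2}{m_A^2}\Big)\tan^22\beta\Big].$$
We work with

$$
\Delta=\frac{4\mu^2}{c^2m_Z^2}\le\delta(\mu),\qquad \Delta_0=\frac{4m^2}{m_Z^2}. \tag{7}
$$

Every lower bound on $\Delta$ therefore also holds for the measure of Ref. [1], for any $m_A$. The quantity $\Delta_0$ is the tuning implied by the LSP mass alone.

For illustration, we approximate the LZ limits at $m\ge100$ GeV by

$$
|C_h|<0.9\ {\rm GeV}\,\Big(\frac{m}{\rm TeV}\Big)^{1/2},\qquad C_Z<0.005\,\Big(\frac m{100\ {\rm GeV}}\Big)^{1/2}. \tag{8}
$$

The first corresponds to $\sigma_{\rm SI}\lesssim3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$, as in Ref. [14]. The second corresponds to $\sigma^n_{\rm SD}\lesssim7.5\times10^{-42}\,{\rm cm}^2\,(m/{\rm TeV})$. These are rounded benchmarks, not a recast of the data, and our analytic bounds do not depend on them.

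## 3 Results: Spin-Independent Scattering

### 3.1 A Floor for Any LSP Composition

One always has $D>0$, and the couplings take the exact form (Appendix A)

$$
C_Z=c\rho,\qquad C_h=\rho\,(m+\mu st),\qquad \rho\equiv\frac{m_Z^2|z|^2}{D},\quad t\equiv\cos(2\arg z). \tag{9}
$$

For real parameters $t=\pm1$, and these are familiar expressions [4, 20]. They show two ways to suppress $C_h$. The factor $m+\mu st$ can vanish only if $m\le\mu s$. The factor $\rho$ is small when the bino and wino contributions to $z$ cancel. Our first result limits this second cancellation (see Appendix B for the proof).

*If $m>\mu\sin2\beta$, then $|M_1|,|M_2|>m$, and for all phases*

$$
\boxed{\;C_h\ \ge\ \frac{m_Z^2\,(m^2-\mu^2\sin^22\beta)}{2m}\left[\frac{\mu^2-m^2+m_Z^2}{s_w^2}+\frac1\Sigma\right]^{-1}}\tag{10}
$$

*where*
$$
\Sigma=\frac{s_w^2}{|M_1|^2-m^2}+\frac{c_w^2}{|M_2|^2-m^2}.
$$

The physical reason is level repulsion. A state can be arranged not to mix through the Higgs vev, but the other states then do mix, and one of them is pushed below it. The bino and wino terms in $\Sigma$ are both positive and cannot cancel.

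The condition $m>\mu\sin2\beta$ cannot be weakened. For every $m\le\mu\sin2\beta$, the choice $M_1=M_2=-m$ makes the LSP an exact photino, with $C_h=C_Z=0$ (Ref. [4] and Appendix A).

Heavy Higgs exchange is easily included for $\alpha=\beta-\pi/2$. It replaces $C_h$ in Eq. (4) by $\rho(m+\mu s't)$, where
$$
s'=s+c\,\frac{m_h^2}{m_H^2}\,\frac{f_d\tan\beta-f_u\cot\beta}{f}
$$
and $f_{u,d}$ are the up-type and down-type parts of $f$ (compare Ref. [5]). For $s\le s'<m/\mu$, the ratio $(m+\mu s't)/(m+\mu st)$ is smallest at $t=-1$. The floor is then multiplied by $(m-\mu s')/(m-\mu s)$. In the rest of this section we take $m_H$ to be large.

### 3.2 Gaugino Dark Matter and Fine-Tuning

Following Ref. [1], we call the LSP a gaugino if $\min(|M_1|,|M_2|)\le\mu$. Equation (7) gives $D\le m_Z^2(\Delta-\Delta_0)/4$. Since $sc\le1/2$, it also gives $\mu^2s^2\le m^2\Delta/(4\Delta_0)$. Hence Eq. (10) applies whenever $\Delta<4\Delta_0$. Using $1/\Sigma\le D/s_w^2$, we obtain

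$$
C_h\ \ge\ \frac{s_w^2\,m}{\Delta-\Delta_0+2}\left(1-\frac{\Delta}{4\Delta_0}\right),\qquad\Delta<4\Delta_0. \tag{11}
$$

Together with Eq. (4), this is a minimal cross section for given fine-tuning, like that of Ref. [1]. It holds for all signs, phases and bino-wino mixtures, with no points discarded.

For $m=310$ GeV and $\Delta\le100$, Eq. (11) gives $C_h>0.56$ GeV, while Eq. (8) allows at most $0.51$ GeV. The floor grows faster with $m$ than the limit does. Every gaugino LSP above 310 GeV therefore requires tuning worse than 1%.

### 3.3 Higgsino Dark Matter

For a Higgsino LSP with heavy gauginos, $m\to\mu$ and the term $1/\Sigma$ dominates the bracket in Eq. (10). At leading order the floor becomes

$$
C_h^{\min}\simeq\tfrac12\,\mu\,m_Z^2\,\Sigma\,\cos^22\beta. \tag{12}
$$

This equals the coupling at the opposite-sign "quasiblind spot" of Ref. [14], as obtained from Eqs. (2.11) and (2.13) of that paper. Our bound is therefore attained in this limit, and no choice of complex phases can deepen that minimum.

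As an example, take $m=1.1$ TeV and $\tan\beta=10$. Equations (8) and (10) require $|M_1|\gtrsim1.5$ TeV and $|M_2|\gtrsim2.2$ TeV for any phases and any neutralino mass splitting. A recent scan, restricted to the sub-MeV splitting suggested by the event of Ref. [3], found the compatible values 1.68 TeV and 2.30 TeV [21].

## 4 Results: Full Parameter Space

We now drop the condition $m>\mu\sin2\beta$ and allow any $m_A$. The SI amplitude can then vanish, so we make no use of SI data in this section.

### 4.1 Spin-Dependent Scattering

The relevant property of the LSP is its content of $SU(2)$-charged states, which we measure by

$$
Y^2=|w|^2+s_w^2F. \tag{13}
$$

A bino has $Y=0$. The photino and the pure Higgsino, which both evade tree-level elastic scattering, have the same value $Y=s_w$. For every LSP with $Y\le s_w$ we find (Appendix A)

$$
C_Z\,(\Delta-\Delta_0)\ \ge\ 4\left(s_w\sqrt{1-Y^2}-c_wY\right)^2. \tag{14}
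$$

The SD blind spot at $\tan\beta\to1$ offers no escape, because $\Delta$ grows there faster than $C_Z$ falls. The photino saturates Eq. (14), and so does a bino in the limit of large $\mu$ and $\tan\beta$.

For $Y\le0.1$, Eqs. (8) and (14) give $\Delta\ge4.8x^2+116/\sqrt x$ with $x=m/100$ GeV. This exceeds 100 for all $x$. A bino-like LSP above 100 GeV thus requires tuning worse than 1%, even at an exact SI blind spot.

### 4.2 Combining Scattering and Annihilation

To evade Eq. (14), the LSP must have a sizable $Y$, and then it couples to the $W$. Annihilation could still be suppressed if the charginos it couples to were heavy. However, gauge invariance ties $X$ to $M$, and this fixes the mean squared chargino mass weighted by $a_n$. The resulting sum rule, derived in Appendix C, implies for $m>m_W$ that

$$
Y^2\le Y_{\max}^2\equiv\frac{\Delta_0\big(C_W+C_Z\sqrt{\Delta/\Delta_0}\,\big)+2s_w^2}{2(\Delta_0+1)}. \tag{15}
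$$

The right-hand side of Eq. (14) decreases with $Y$. Combining the two inequalities gives our main result.

*For $m>m_W$, any complex $M_1$ and $M_2$, any $\tan\beta>1$ and any $m_A$, either $Y_{\max}>s_w$ or*

$$
\boxed{\;C_Z\,(\Delta-\Delta_0)\ \ge\ 4\left(s_w\sqrt{1-Y_{\max}^2}-c_wY_{\max}\right)^2}\tag{16}
$$

This relation involves only the LSP mass, the fine-tuning, and two couplings that experiments bound from above through Eqs. (5) and (6). Suppose that indirect searches bound $C_W$ by some value below $2s_w^2\approx0.45$ at a given mass. Then improving the SD limit forces $\Delta$ upward without bound.

Evaluating the bound for $\Delta\le100$ gives (Appendix D)

$$
\Delta\le100,\ \ m\ge100\ {\rm GeV}\quad\Longrightarrow\quad C_Z>10^{-3}\quad{\rm or}\quad\sigma v_{WW}>10^{-26}\ {\rm cm^3/s}. \tag{17}
$$

The first alternative corresponds to $\sigma^n_{\rm SD}\gtrsim3\times10^{-44}$ cm$^2$. Equation (17) covers gauginos, Higgsinos and all their mixtures, whatever cancellations occur.

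Present experiments have not reached these thresholds. The SD threshold is one to two orders of magnitude below the benchmark of Eq. (8). The dwarf galaxy limits used in Ref. [10] exclude a pure Higgsino only up to about 330 GeV, where its annihilation rate is of order $10^{-25}$ cm$^3$/s. Equation (17) is therefore a target for a complete test of percent-level naturalness, and is not yet an exclusion.

## 5 Conclusions

We have derived bounds relating neutralino signals to electroweak fine-tuning without the no-cancellation and relic density assumptions of Ref. [1]. The results are as follows:

- For $m>\mu\sin2\beta$, the Higgs coupling of the LSP obeys the floor (10) for all phases and compositions. For $m\le\mu\sin2\beta$, it can vanish together with the $Z$ coupling.

- With present limits, tuning worse than 1% is required for any gaugino LSP above 310 GeV if the heavy Higgs bosons are decoupled. It is required for any bino-like LSP ($Y\le0.1$) above 100 GeV, whatever their mass.

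- For a Higgsino LSP, the floor is attained, and it gives lower bounds on $|M_1|$ and $|M_2|$ that no choice of phases can evade.

- SD scattering and annihilation into $W^+W^-$ have no common blind spot. They satisfy Eq. (16), and every model with $m\ge100$ GeV tuned no worse than 1% gives at least one of the signals in Eq. (17).

The inequalities are exact at tree level, and the numerical examples are subject to radiative, hadronic and astrophysical uncertainties. For light binos, vertex corrections change the SI and SD rates by up to 50% and 30% respectively [13]. For very pure Higgsinos, loops can compete with the small amplitude (12). Squark exchange would shift the effective $C_Z$ by an amount of order $m_Z^2/m_{\tilde q}^2$. For $m\le m_W$, Eqs. (10) and (14) still hold but Eq. (16) is unavailable. A one-loop version of the sum rule would be a natural next step.

## Appendix A: Exact Couplings and the Spin-Dependent Bound

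We first show that $D>0$. The unit vector $e=(0,0,s_\beta,c_\beta)$ satisfies $Me=-\mu(0,0,c_\beta,s_\beta)$, so $m\le\mu$. Equality would make $e$ an eigenvector of $M^\dagger M$. This is impossible, since the bino component of $M^\dagger Me$ has modulus $\mu s_wm_Zc\neq0$.

In components, $M\Psi=m\Psi^*$ reads

$$
M_1b=mb^*+s_wm_Z\eta,\qquad M_2w=mw^*-c_wm_Z\eta, \tag{A1}
$$
$$
\mu u=c_\beta m_Zz-md^*,\qquad \mu d=-s_\beta m_Zz-mu^*. \tag{A2}
$$

Solving Eq. (A2) together with its complex conjugate gives

$$
d=-\frac{m_Z}{D}(\mu s_\beta z+mc_\beta z^*),\quad u=\frac{m_Z}D(\mu c_\beta z+ms_\beta z^*),\quad\eta=-\frac{m_Z}D(\mu sz+mz^*). \tag{A3}
$$

Substitution yields Eq. (9). With $\kappa\equiv m^2-\mu^2s^2$, it also yields

$$
F=\rho+\frac{2mC_h}{D},\qquad|\eta|^2=\frac{2mC_h-\rho\kappa}{D}. \tag{A4}
$$

The heavy Higgs coupling used in Section 3.1 is $-m_Z{\rm Re}[z(s_\beta d+c_\beta u)]=\rho\mu ct$.

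**Proof of Eq. (14).** The definition of $z$ gives $s_w|b|\le|z|+c_w|w|$. Using $|b|^2+|w|^2+F=1$ and $|w|\le Y$, we get

$$
s_w^2\le(|z|+c_w|w|)^2+s_w^2|w|^2+s_w^2F\le|z|^2+2c_w|z|Y+Y^2. \tag{A5}
$$

For $Y\le s_w$, this means $|z|\ge s_w\sqrt{1-Y^2}-c_wY\ge0$. On the other hand, Eqs. (7) and (9) with $c\le1$ give

$$
|z|^2=\frac{C_ZD}{c\,m_Z^2}=\frac{C_Z}4\Big(c\Delta-\frac{\Delta_0}c\Big)\le\frac{C_Z}4(\Delta-\Delta_0). \tag{A6}
$$

Equation (14) follows.

**The photino.** Let $M_1=M_2=-m$ with $m\le\mu s$. Then $\Psi=i(c_w,s_w,0,0)$ solves Eqs. (A1) and (A2) with $z=0$. The other eigenvalues of the real matrix $M$ are the roots of
$$(\lambda+m)(\lambda^2-\mu^2)-m_Z^2(\lambda+\mu s).$$
This polynomial is negative for $|\lambda|<m$, so no neutralino is lighter. The matrix $X^\dagger X-m^2$ has trace $D+2m_W^2>0$ and determinant $2m\,m_W^2(\mu s-m)+s^2m_W^4>0$, so both charginos are heavier.

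## Appendix B: Derivation of the Spin-Independent Floor

Since $m$ is the smallest singular value, $|Mx|^2\ge m^2|x|^2$ for every $x\in\mathbb C^4$. Take $x=(x_1,x_2,s_\beta k,c_\beta k)$ and set $\zeta=c_wx_2-s_wx_1$. Then

$$
|Mx|^2-m^2|x|^2=\sum_{i=1,2}(|M_i|^2-m^2)|x_i|^2+m_Z^2|\zeta|^2+2c\mu m_Z{\rm Re}(\zeta^*k)+D|k|^2.
$$

The phases of $M_1$ and $M_2$ have dropped out. Choosing $k=-c\mu m_Z\zeta/D$, we find that for all $x_1,x_2$

$$
\sum_{i=1,2}(|M_i|^2-m^2)|x_i|^2\ \ge\ \frac{m_Z^2\kappa}{D}\,|c_wx_2-s_wx_1|^2. \tag{B1}
$$

Now assume $\kappa>0$. Then Eq. (9) gives $C_h\ge0$, and Eq. (B1) with one $x_i$ set to zero gives $|M_{1,2}|>m$. We apply Eq. (B1) twice more.

First take $x_1=-s_w/(|M_1|^2-m^2)$ and $x_2=c_w/(|M_2|^2-m^2)$. The inequality becomes $\Sigma\ge m_Z^2\kappa\Sigma^2/D$, that is, $D\ge m_Z^2\kappa\Sigma$. By Eq. (A4),

$$
F\le\rho+\frac{2mC_h}{m_Z^2\kappa\Sigma}. \tag{B2}
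$$

Next take $x_1=-|b|$ and $x_2=|w|$. By Eq. (A1), the left-hand side of Eq. (B1) equals $m_Z^2|\eta|^2+2mC_h$. On the right, $(s_w|b|+c_w|w|)^2\ge s_w^2(1-F)$, because $c_w>s_w$. Inserting $|\eta|^2$ from Eq. (A4) gives

$$
1-F\le\frac{2mC_h\,(D+m_Z^2)}{s_w^2m_Z^2\kappa}-\frac\rho{s_w^2}. \tag{B3}
$$

We add Eqs. (B2) and (B3) and drop the non-positive term $\rho(1-1/s_w^2)$:

$$
1\le\frac{2mC_h}{m_Z^2\kappa}\left[\frac{D+m_Z^2}{s_w^2}+\frac1\Sigma\right].
$$

This is Eq. (10).

## Appendix C: The Chargino Sum Rule

We first explain why Eq. (6) holds for arbitrary phases and $m_A$. Two neutralinos at rest annihilate from a spin singlet. Consider final states in which the two $W$ bosons have transverse, mutually orthogonal linear polarizations $\epsilon_{1,2}$. These vectors are orthogonal to each other and to all momenta, so the $ZWW$ and Higgs-$WW$ vertices vanish.

In the chargino exchange diagrams, the singlet projection leaves a Dirac trace. Every term in it contains $\epsilon_1\cdot\epsilon_2$ or the product of a polarization with a momentum, except for the Levi-Civita term, whose coefficient is $a_n$. This term is the standard amplitude [16, 18], of modulus $\sqrt2g^2v_WC_W$. The two such polarization states give the right-hand side of Eq. (6). All other polarizations add non-negative amounts.

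Let $U^*XV^{-1}={\rm diag}(m_1,m_2)$, and define $p=(w,-u/\sqrt2)$ and $q=(w,d/\sqrt2)$. The $W$ couplings [19] satisfy $|O^L_{1n}|=|(Vp)_n|$ and $|O^R_{1n}|=|(Uq)_n|$. Therefore

$$
\sum_na_n=2|w|^2+\frac F2\ge2Y^2,\qquad\sum_na_nm_n^2=|Xp|^2+|X^Tq|^2, \tag{C1}
$$

where we used $s_w^2<1/4$. Equations (A1) and (A2) eliminate $M_2$ and $\mu$. With $y=2c_ww-z$,

$$
Xp=mq^*+c_\beta\Big(-m_Wd,\ \frac{m_Zy}{\sqrt2}\Big),\qquad X^Tq=mp^*+s_\beta\Big(m_Wu,\ \frac{m_Zy}{\sqrt2}\Big).
$$

In the sum of the squared norms, the cross terms combine into $2m\,{\rm Re}[\eta(m_Zy/2-m_Ww)]=mC_h$. Since $c_\beta^2|d|^2+s_\beta^2|u|^2=(F-cC_Z)/2$, we obtain

$$
\sum_na_n(m_n^2-m^2)=mC_h+\frac{m_W^2}2(F-cC_Z)+\frac{m_Z^2}2|y|^2.
$$

Squaring $s_wb=c_ww-z$ and using the normalization of $\Psi$ gives $-2c_w{\rm Re}(w^*z)=s_w^2-Y^2-|z|^2$. It follows that $|y|^2/2=2c_w^2|w|^2+s_w^2-Y^2-|z|^2/2$. Subtracting $m_W^2\sum_na_n$, we arrive at the sum rule

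$$
\sum_na_n(m_n^2-m^2-m_W^2)=mC_h+m_Z^2(s_w^2-Y^2)-\frac12\left(m_Z^2|z|^2+m_W^2cC_Z\right). \tag{C2}
$$

Now apply $1/(1+r)\ge1-r$, valid for $r>-1$, to each term of $C_W$, with $r=(m_n^2-m^2-m_W^2)/(2m^2)$. The last bracket in Eq. (C2) is non-negative, so Eqs. (C1) and (C2) give

$$
C_W\ge2Y^2-\frac{C_h}{2m}-\frac2{\Delta_0}(s_w^2-Y^2).
$$

Finally, Eq. (9) and $m<\mu$ imply $C_h/(2m)\le\rho\mu/m=C_Z\sqrt{\Delta/\Delta_0}$. Solving for $Y^2$ gives Eq. (15).

## Appendix D: Signal Thresholds for 1% Tuning

We use $m_Z=91.2$ GeV, $m_W=80.4$ GeV, $s_w^2=1-m_W^2/m_Z^2=0.2228$ and $g^2=0.4265$. Suppose that $\Delta\le100$ and $m\ge100$ GeV, but that $C_Z\le10^{-3}$ and $\sigma v_{WW}\le10^{-26}$ cm$^3$/s. Then $m<\mu\le456$ GeV, and Eqs. (6) and (A6) give

$$
C_W\le0.0689\,\frac{m}{100\ {\rm GeV}}\,v_W^{-3/2},\qquad|z|^2\le2.5\times10^{-4}\,(100-\Delta_0).
$$

We bound each quantity uniformly on six mass intervals. The only stationary point of $m\,v_W^{-3/2}$ is a minimum, so its maximum on an interval is at an endpoint. The bounds on $|z|^2$ and $C_Z\sqrt{\Delta/\Delta_0}$ are largest at the lower endpoint.

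By Eq. (15), $Y_{\max}^2$ is a weighted mean of $(C_W+C_Z\sqrt{\Delta/\Delta_0})/2$ and $s_w^2$. The second of these is the larger here, and its weight $1/(\Delta_0+1)$ is also largest at the lower endpoint. The resulting upper bounds, rounded upward, are:

| $m$ (GeV) | $C_W$ | $Y^2$ | $\lvert z\rvert^2$ | $\lvert z\rvert^2+2c_w\lvert z\rvert Y+Y^2$ |
|---|---|---|---|---|
| 100–185 | 0.151 | 0.103 | 0.0238 | 0.215 |
| 185–280 | 0.206 | 0.112 | 0.0209 | 0.219 |
| 280–335 | 0.242 | 0.125 | 0.0156 | 0.219 |
| 335–380 | 0.271 | 0.138 | 0.0116 | 0.221 |
| 380–420 | 0.298 | 0.151 | 0.0077 | 0.219 |
| 420–456 | 0.322 | 0.163 | 0.0038 | 0.211 |

Every entry in the last column is smaller than $s_w^2$. This contradicts Eq. (A5) and proves Eq. (17).
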